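\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\nl}{\nu_{\mathrm{lin}}}

\title{On the Shortest Recurrence Relations for a Family of\\ $n$-Variable Krawtchouk Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Krawtchouk polynomials in $n$ variables are known to satisfy recurrence relations with $n^2+n+1$ terms, and for $n=2$ Gr\"unbaum and Rahman [{\it SIGMA} {\bf 6} (2010), 090] proved one with five terms. We determine the shortest relations for every $n\ge2$, allowing arbitrary shifts, arbitrary coefficients and an arbitrary nonconstant eigenvalue. If no entry of the parameter matrix or of its inverse vanishes, a shortest relation must have a linear eigenvalue. It has exactly $n^2-n+3$ terms for generic orthogonal parameters, where we list all such relations, and $n^2+2$ terms for generic unrestricted parameters. In two variables there are precisely three 5-term relations and none shorter. We also show that a nearest neighbour relation exists exactly under a rank one condition, which implies orthogonality and is equivalent to it only for $n=2$.
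\end{abstract}

\section{Introduction}\label{sec1}

The relation from which this paper starts was first displayed in a single example. Hoare and Rahman \cite{HR} had found a family of 2-variable Krawtchouk polynomials as eigenfunctions of their ``poker dice'' Markov chain. For five dice Gr\"unbaum \cite{Gr} wrote down a 5-term recurrence for them, the simplest that he could find, and he proposed a study of the whole algebra of difference operators attached to the family. The general 5-term formula was proved by Gr\"unbaum and Rahman \cite{GR1}, together with necessary and sufficient conditions for orthogonality. They remark that orthogonality shortens the recurrences, and that a relation with the fewest possible neighbours may matter in computation. Their uniqueness statement concerns linear eigenvalues and the four nearest neighbours.

The polynomials have a version in any number of variables. Fix integers $n\ge2$ and $N\ge1$, let $e_0,\dots,e_n$ be the unit vectors, and put
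\[
\Lambda=\{m=(m_0,\dots,m_n)\in\mathbb Z_{\ge0}^{n+1}:\ |m|=m_0+\dots+m_n=N\}.
\]
Given complex numbers $u_{ij}$, $1\le i,j\le n$, define for $m,x\in\Lambda$
\begin{equation}\label{def}
P_m(x)=\sum_{\sum\alpha_{ij}\le N}
\frac{\prod_{i=1}^n(-x_i)_{\sum_j\alpha_{ij}}\ \prod_{j=1}^n(-m_j)_{\sum_i\alpha_{ij}}}{(-N)_{\sum_{i,j}\alpha_{ij}}}
\prod_{i,j=1}^n\frac{u_{ij}^{\alpha_{ij}}}{\alpha_{ij}!},
\end{equation}
the sum being over $n\times n$ matrices of nonnegative integers. Griffiths \cite{Gri} introduced these polynomials by a generating function, and Mizukawa and Tanaka \cite{MT} found the Aomoto--Gelfand series \eqref{def}. For a survey see \cite{DG}.

Let $a=(a_{ij})_{i,j=0}^n$ be the matrix with $a_{i0}=a_{0j}=1$ and $a_{ij}=1-u_{ij}$ for $i,j\ge1$. Throughout the paper $a$ is assumed invertible, and $b=(a^{-1})^T$. We call the parameters \emph{regular} if no entry of $a$ or $b$ is zero. We call them \emph{orthogonal} if
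\begin{equation}\label{orth}
\sum_{i=0}^n\eta_i\,a_{ij}a_{il}=0\qquad(0\le j\ne l\le n)
\end{equation}
for some nonzero numbers $\eta_i$ with sum $1$. This is the condition for orthogonality with respect to the multinomial weight $\binom Nx\eta^x$; see \cite{GR1} for $n=2$ and \cite{M,GR2} in general. Under \eqref{orth} we have
\begin{equation}\label{bh}
b_{il}=\eta_ia_{il}/h_l,\qquad h_l=\sum_i\eta_ia_{il}^2\ne0,
\end{equation}
so orthogonal parameters are regular exactly when no $u_{ij}$ equals $1$. For the polynomials of \cite{HR} this is the condition $p_1p_4\ne p_2p_3$, which the 5-term relation of \cite{GR1} already requires. As in \cite{GVZ}, the real orthogonal parameters with positive weight come from rotations $R\in SO(n+1)$ with no zero in row $0$ or column $0$:
\begin{equation}\label{rot}
a_{ij}=\frac{R_{ij}R_{00}}{R_{i0}R_{0j}},\qquad \eta_i=R_{i0}^2.
\end{equation}

The $P_m$ form a basis of the functions on $\Lambda$. Hence \emph{every} function $f:\Lambda\to\C$ is the eigenvalue of exactly one recurrence relation
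\begin{equation}\label{rec}
f(x)P_m(x)=\sum_s C_s(m)P_{m+s}(x),\qquad m,x\in\Lambda,
\end{equation}
where $C_s(m)=0$ if $m+s\notin\Lambda$. Let $S(f)$ be the set of shifts $s\ne0$ for which $C_s$ is not identically zero, and let $\nu(f)=|S(f)|$ be the number of neighbours. Counting $P_m$ itself, we say that \eqref{rec} has $\nu(f)+1$ terms. Rescaling $f$ or adding a constant does not change $S(f)$, and we do not distinguish relations that differ in this way.

For a linear eigenvalue the relation is
\begin{equation}\label{lin}
\Big(\sum_{i=0}^nc_ix_i\Big)P_m(x)=\sum_{j,l=0}^nA_{jl}\,m_j\,P_{m-e_j+e_l}(x),\qquad
A_{jl}=\sum_{i=0}^nc_i\,a_{ij}b_{il}.
\end{equation}
For orthogonal parameters this is due to Iliev and Terwilliger \cite{IT} when $n=2$, and to Iliev \cite[Theorem 6.1]{I1} in general. It has up to $n^2+n+1$ terms. Let $\nl$ be the least number of nonzero off-diagonal entries of $A$, over all $c$ whose coordinates are not all equal. This number does not depend on $N$.

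Our aim is to minimize $\nu(f)$ over all nonconstant $f$. These depend on $\binom{N+n}{n}$ free values rather than $n+1$, so there is much more room for cancellation than in \eqref{lin}. The main results are the following three statements, valid for all $n\ge2$ and $N\ge1$.

\medskip\noindent
{\bf (A)} {\it For regular parameters and every nonconstant $f:\Lambda\to\C$,
\begin{equation}\label{main}
\nu(f)\ge\nl,
\end{equation}
and equality is possible only if $f$ is linear.}

\medskip\noindent
{\bf (B)} {\it One always has
\begin{equation}\label{gen}
\nl\le n^2+1,
\end{equation}
with equality for all $(u_{ij})$ outside a proper algebraic subset of $\C^{n\times n}$. For orthogonal parameters
\begin{equation}\label{genorth}
\nl\le n^2-n+2.
\end{equation}
Equality holds in \eqref{genorth} for the parameters \eqref{rot} with $R$ outside a proper algebraic subset of $SO(n+1)$, and for all regular orthogonal parameters if $n=2$. In these two cases the shortest recurrence relations have exactly $n^2-n+3$ terms, and there are exactly $\binom{n(n+1)/2}{n-1}$ of them. For each choice of $n-1$ unordered pairs $\{j_t,l_t\}$ in $\{0,\dots,n\}$ there is one that omits the shifts $\pm(e_{j_t}-e_{l_t})$, and its eigenvalue is
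\begin{equation}\label{det}
f(x)=\begin{vmatrix}
x_1/\eta_1&\cdots&x_n/\eta_n\\
a_{1j_1}a_{1l_1}&\cdots&a_{nj_1}a_{nl_1}\\
\vdots&&\vdots\\
a_{1j_{n-1}}a_{1l_{n-1}}&\cdots&a_{nj_{n-1}}a_{nl_{n-1}}
\end{vmatrix}.
\end{equation}
The exceptional sets do not depend on $N$.}

\medskip\noindent
{\bf (C)} {\it Let the parameters be regular, but not necessarily orthogonal. There is a nonconstant $f$ whose shifts all lie among the $2n$ nearest neighbours $\pm(e_j-e_0)$ if and only if all $u_{ij}\ne0$ and
\begin{equation}\label{rank}
\operatorname{rank}\big(1-u_{ij}^{-1}\big)_{i,j=1}^n=1.
\end{equation}
In that case the parameters are orthogonal and the relation is unique. On writing $1-u_{ij}^{-1}=-q_j/c_i$, it reads
\begin{gather}
\Big(\sum_{i=1}^nc_ix_i\Big)P_m=m_0\sum_{l=1}^nr_l\,(P_{m+e_l-e_0}-P_m)+\sum_{j=1}^nq_jm_j\,(P_{m-e_j+e_0}-P_m),\label{nn}\\
r_l=\prod_{i=1}^n(-q_l-c_i)\Big/\prod_{j\ne l}(q_j-q_l),\nonumber
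\end{gather}
where $j$ runs over $1,\dots,n$ in the last product.}

\medskip
For $n=2$ these statements show that the 5-term relation of \cite{GR1} is optimal among all recurrences, and that it has exactly two competitors. They also show that, for regular parameters, the two main results of \cite{GR1} are equivalent: the nearest neighbour relation exists if and only if the orthogonality conditions hold. For $n=3,4,5$ the generic optimum in the orthogonal case is $9,15,23$ terms, against $13,21,31$ in \eqref{lin}. Since \eqref{def} is unchanged when $m$ and $x$ are interchanged and $u$ is transposed, all three statements have duals for difference equations in $x$.

Some of the existence assertions are easy or known. The inequalities \eqref{gen} and \eqref{genorth} follow from \eqref{lin} by the dimension count that gives the Singleton bound of coding theory. Families satisfying \eqref{rank} were constructed by Iliev \cite{I2}, as eigenfunctions of Gaudin operators, and by Sasaki \cite{S}, as birth and death polynomials. For positive weights the relation \eqref{nn} is contained in \cite{I2}. What we add is the lower bound (A), the sharpness and completeness in (B), and the necessity in (C). We know of no earlier lower bound that covers nonlinear eigenvalues.

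Condition \eqref{rank} is the cone (2.7) of \cite{GR1} when $n=2$. For general $n$ it appears in \cite[(6.6)]{GR2}, where it is presented as a consequence of orthogonality. We shall see that for $n\ge3$ it is strictly stronger than orthogonality, and (C) identifies the property that it does characterize.

The only fact about \eqref{def} that we need is the generating function \cite{Gri,MT}
\begin{equation}\label{gf}
\prod_{i=0}^ny_i^{x_i}=\sum_{m\in\Lambda}\binom NmP_m(x)z^m,\qquad y_i=\sum_{j=0}^na_{ij}z_j,
\end{equation}
which holds for all $u$. To check it, write $y_i=y_0-\sum_{j\ge1}u_{ij}z_j$ for $i\ge1$ and expand by the multinomial theorem. Then use that, for $\beta_0=0$, the coefficient of $z^m$ in $z^\beta y_0^{N-|\beta|}$ is $\binom Nm\prod_j(-m_j)_{\beta_j}/(-N)_{|\beta|}$. As $a$ is invertible, the products $y^x$ are a basis of the forms of degree $N$ in $z$. So the matrix $(P_m(x))$ is invertible, as asserted before \eqref{rec}.

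\section{A general expression for the recurrence coefficients}\label{sec2}

Following \cite{IT,I1}, we let differential operators act on \eqref{gf}. For a multi-index $\alpha=(\alpha_0,\dots,\alpha_n)$ put
\[
x^{(\alpha)}=\prod_{i=0}^nx_i(x_i-1)\cdots(x_i-\alpha_i+1).
\]
For $0\le k\le N$ let $V_k$ be the span of the functions $x^{(\alpha)}$ on $\Lambda$ with $|\alpha|=k$. These functions are linearly independent, because
\begin{equation}\label{indep}
\sum_{x\in\Lambda}\binom Nxx^{(\alpha)}z^x=\frac{N!}{(N-k)!}\,z^\alpha(z_0+\dots+z_n)^{N-k}.
\end{equation}
Thus $V_0$ consists of the constants, $V_1$ of the linear functions, and $V_N$ of all functions on $\Lambda$. Moreover $V_{k-1}\subset V_k$, since
\begin{equation}\label{raise}
\sum_{i=0}^nx^{(\alpha+e_i)}=(N-|\alpha|)\,x^{(\alpha)}\qquad\text{on }\Lambda.
\end{equation}

Let $f$ be nonconstant, and let $k\ge1$ be the least integer with $f\in V_k$. Write
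\[
f(x)=\sum_{|\alpha|=k}\varphi_\alpha x^{(\alpha)},\qquad
\varphi(\xi)=\sum_{|\alpha|=k}\varphi_\alpha\xi^\alpha,\qquad
\sigma(\xi)=\xi_0+\dots+\xi_n.
\]
If $\sigma$ divided $\varphi$, then \eqref{raise} would put $f$ in $V_{k-1}$. Therefore
\begin{equation}\label{g}
g=\varphi|_H\ \text{ is a nonzero form of degree $k$ on }\ H=\{\xi\in\C^{n+1}:\sigma(\xi)=0\}.
\end{equation}

The operator $L=\sum\varphi_\alpha y^\alpha\partial_y^\alpha$ multiplies $y^x$ by $f(x)$. Since $\partial/\partial y_i=\sum_lb_{il}\,\partial/\partial z_l$, we have $L=\sum F_{\beta\gamma}z^\beta\partial_z^\gamma$, where
\begin{gather}
F(z,w)=\sum_{|\beta|=|\gamma|=k}F_{\beta\gamma}z^\beta w^\gamma=\varphi\big(\xi(z,w)\big),\label{F}\\
\xi(z,w)=\sum_{j,l=0}^nz_jw_l\,v_{jl},\qquad v_{jl}=(a_{ij}b_{il})_{i=0}^n\in\C^{n+1}.\nonumber
\end{gather}
Apply $L$ to \eqref{gf} and compare the coefficients of $z^m$. If $m\ge\beta$ and $m'=m-\beta+\gamma$, then
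\[
\binom N{m'}m'^{(\gamma)}=\frac{N!}{(m-\beta)!}=\binom Nmm^{(\beta)},
\]
and so
\begin{equation}\label{coef}
f(x)P_m(x)=\sum_{|\beta|=|\gamma|=k}F_{\beta\gamma}\,m^{(\beta)}\,P_{m-\beta+\gamma}(x).
\end{equation}
For $k=1$ this is \eqref{lin}, with $A_{jl}=c\cdot v_{jl}$.

Give the monomial $z^\beta w^\gamma$ the \emph{weight} $\gamma-\beta$. By \eqref{coef}, $C_s(m)=\sum_\beta F_{\beta,\beta+s}\,m^{(\beta)}$, and the functions $m^{(\beta)}$ are independent by \eqref{indep}. Hence
\begin{equation}\label{weights}
S(f)=\{\text{nonzero weights of the monomials occurring in }F\}.
\end{equation}

Finally, $a^Tb=I$ gives $\sigma(v_{jl})=\delta_{jl}$. Thus $v_{jl}\in H$ for $j\ne l$, and
\begin{equation}\label{sigma}
\sigma\big(\xi(z,w)\big)=z\cdot w=z_0w_0+\dots+z_nw_n.
\end{equation}
The linear forms on $H$ are the maps $\xi\mapsto c\cdot\xi$, with $c$ taken modulo $(1,\dots,1)$. So $\nl$ is the least number of ordered pairs $(j,l)$, $j\ne l$, for which a nonzero linear form on $H$ does not vanish at $v_{jl}$.

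\section{Reduction of $F$ at a pair of indices}\label{sec3}

In this section and the next the parameters are regular. For fixed $j$ the vectors $v_{j0},\dots,v_{jn}$ are the columns of the invertible matrix $\diag(a_{0j},\dots,a_{nj})\,b$. For fixed $l$ the vectors $v_{0l},\dots,v_{nl}$ are the columns of the invertible matrix $\diag(b_{0l},\dots,b_{nl})\,a$. Since $\dim H=n$, it follows that
\begin{equation}\label{star}
\{v_{j\kappa}:\kappa\ne j\}\quad\text{and}\quad\{v_{\kappa l}:\kappa\ne l\}\quad\text{are bases of }H.
\end{equation}
In particular, if $c$ is not constant, every row of $A$ has a nonzero off-diagonal entry.

Fix $j\ne l$, put $v=v_{jl}$, and let $K=\{0,\dots,n\}\setminus\{j,l\}$. Let $\mu=\mu_{jl}$ be the order of vanishing of $g$ at $v$, so that $0\le\mu\le k$ and
\[
g(v+\zeta)=\tau(\zeta)+\text{terms of degree greater than }\mu\qquad(\zeta\in H),
\]
with $\tau$ a nonzero form of degree $\mu$. We shall prove that
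\begin{equation}\label{local}
\text{for each }t=0,1,\dots,\mu,\ F\text{ has a weight }s\text{ with }\quad s_j=t-k,\quad s_l=k-\mu+t.
\end{equation}

By homogeneity, $g(v+\varepsilon v+\zeta)=(1+\varepsilon)^kg\big(v+\zeta/(1+\varepsilon)\big)$. The terms of lowest total degree in $(\varepsilon,\zeta)$ give
\begin{equation}\label{cone}
\tau(\zeta+\varepsilon v)=\tau(\zeta).
\end{equation}

Now let $\Phi$ be the polynomial in $z_\kappa,w_\kappa$ $(\kappa\in K)$ obtained from $F$ by the substitution
\[
z_j=1,\qquad z_l=0,\qquad w_l=1,\qquad w_j=-\sum_{\kappa\in K}z_\kappa w_\kappa.
\]
A monomial $z^\beta w^\gamma$ of weight $s$ goes to zero if $\beta_l>0$. Otherwise it goes to a polynomial that is homogeneous of degree $k-\beta_j+\gamma_j=k+s_j$ in the $z_\kappa$, and of degree $k-\gamma_l=k-s_l$ in the $w_\kappa$. So \eqref{local} will follow if $\Phi$ has a nonzero part of bidegree $(t,\mu-t)$.

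The substitution makes $z\cdot w=0$. By \eqref{sigma} the point $\xi(z,w)$ then lies in $H$, and
\[
\xi(z,w)=v+Z+Y+\text{terms of degree at least }2,\qquad
Z=\sum_{\kappa\in K}z_\kappa v_{\kappa l},\quad Y=\sum_{\kappa\in K}w_\kappa v_{j\kappa}.
\]
Hence $\Phi=g(\xi)$, and the part of $\Phi$ of total degree $\mu$ is $\tau(Z+Y)$. Choose $\zeta\in H$ with $\tau(\zeta)\ne0$. By \eqref{star} we can give values to the $z_\kappa$ and the $w_\kappa$ so that $Z\equiv Y\equiv\zeta$ modulo $v$. Then \eqref{cone} gives
\[
\tau(\varepsilon Z+Y)=(1+\varepsilon)^\mu\,\tau(\zeta).
\]
The coefficient of $\varepsilon^t$ on the left is a value of the part of $\Phi$ of bidegree $(t,\mu-t)$, and on the right it is $\binom\mu t\tau(\zeta)\ne0$. This proves \eqref{local}.

We also need to know when $\mu=k$. Let
\[
W=\{v\in H:\ \partial_vg\equiv0\},
\]
where $\partial_v$ is the derivative in the direction $v$. By \eqref{g}, $W$ is a proper subspace of $H$. If $v_{jl}\in W$, then $g(v_{jl}+\zeta)=g(\zeta)$ and $\mu=k$. If $\mu=k$, then $\tau=g$, and \eqref{cone} shows that $v_{jl}\in W$. Therefore
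\begin{equation}\label{E}
E=\{(j,l):\ j\ne l,\ v_{jl}\notin W\}=\{(j,l):\ j\ne l,\ \mu_{jl}<k\}.
\end{equation}

\section{Final count and proof of (\ref{main})}\label{sec4}

We shall show that
\begin{equation}\label{count}
\nu(f)\ge|E|\ge\nl.
\end{equation}
The second inequality is immediate. Some nonzero linear form on $H$ vanishes on $W$, and it can be nonzero at $v_{jl}$ only if $(j,l)\in E$.

For the first, say that a shift $s\in S(f)$ \emph{belongs} to the pair $(j,l)$ if
\[
s_j\le-k/2,\qquad s_l\ge k/2,\qquad s_l-s_j>k.
\]
Since $s=\gamma-\beta$ with $|\beta|=|\gamma|=k$, the positive coordinates of $s$ add up to at most $k$, and the negative ones to at least $-k$. So if $s_j<-k/2$, no other coordinate is $\le-k/2$, and if $s_l>k/2$, no other coordinate is $\ge k/2$. In any case at most two coordinates are $\le-k/2$ and at most two are $\ge k/2$. When $s$ belongs to $(j,l)$, at least one of the first two inequalities is strict. It follows that $s$ belongs to at most two pairs, and to only one if both inequalities are strict.

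Let each shift divide a unit mass equally among the pairs to which it belongs, if there are any. Take $(j,l)\in E$, so that $\mu=\mu_{jl}\le k-1$. There are two cases.

(a) If $\lceil\mu/2\rceil<k/2$, use \eqref{local} with $t=\lfloor\mu/2\rfloor$. It gives a shift with
\[
s_j=\lfloor\mu/2\rfloor-k<-k/2,\qquad s_l=k-\lceil\mu/2\rceil>k/2,
\]
and $(j,l)$ receives its whole mass.

(b) Otherwise $k$ is even and $\mu=k-1$. Use \eqref{local} with $t=k/2-1$ and $t=k/2$. It gives two different shifts, with
\[
(s_j,s_l)=(-k/2-1,\ k/2)\qquad\text{and}\qquad(s_j,s_l)=(-k/2,\ k/2+1),
\]
and $(j,l)$ receives at least $1/2$ from each.

Every pair in $E$ thus receives mass at least $1$, while the total mass is at most $\nu(f)$. This proves \eqref{count}, and with it \eqref{main}.

\medskip
Suppose now that $\nu(f)=\nl$ and $k\ge2$. We shall reach a contradiction. By \eqref{count}, $|E|=\nl$, and $E$ is nonempty by \eqref{star}. If $W$ had codimension at least $2$ in $H$, some nonzero linear form would vanish on $W$ and at one more vector $v_{jl}$ with $(j,l)\in E$. It would then be nonzero for fewer than $\nl$ pairs, which is impossible. So $W$ is a hyperplane, and $g=(c\cdot\xi)^k$ on $H$ for some $c$. Then $\sigma$ divides $\varphi-(c\cdot\xi)^k$, and \eqref{F} and \eqref{sigma} give
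\[
F=Q^k\quad\text{in}\quad\mathcal R=\C[z,w]/(z\cdot w),\qquad Q=\sum_{j,l}A_{jl}z_jw_l.
\]
For $j\ne l$ we have $A_{jl}\ne0$ exactly when $(j,l)\in E$.

The quadric $z\cdot w$ is irreducible and has weight $0$, so $\mathcal R$ is an integral domain graded by weight. By \eqref{weights}, every nonzero weight of $Q^k$ in $\mathcal R$ lies in $S(f)$. The weights of $Q$ in $\mathcal R$ are the vectors $e_l-e_j$ with $(j,l)\in E$, and possibly $0$. Write $Q_\rho$ for the component of weight $\rho$.

Fix $(j,l)\in E$ and put $\rho=e_l-e_j$. Order the weights by a real linear functional which is close to $s\mapsto s_l-s_j$ and takes distinct values at $0$ and at all the vectors $e_{l'}-e_{j'}$, $j'\ne l'$. Among these points $\rho$ is the largest and $-\rho$ is the smallest. Each row of $A$ has a nonzero off-diagonal entry, so $|E|\ge n+1\ge3$. Hence the second largest weight $\rho'$ of $Q$ is not $-\rho$. The two largest components of $Q^k$ are
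\[
Q_\rho^k\ne0\qquad\text{and}\qquad k\,Q_\rho^{k-1}Q_{\rho'}\ne0,
\]
of weights $k\rho$ and $(k-1)\rho+\rho'$.

As $(j,l)$ runs over $E$, the weights $k\rho$ give $|E|$ different shifts, all of Euclidean length $k\sqrt2$. The vector $(k-1)\rho+\rho'$ is nonzero, because $k\ge2$ and $\rho'\ne-\rho$. It is shorter than $k\sqrt2$, because $\rho'\ne\rho$. It is therefore a further shift, and $\nu(f)>|E|=\nl$. This contradiction completes the proof of (A).

\section{Proof of (\ref{gen}) and (\ref{genorth}), and the cases of equality}\label{sec5}

Since $\dim H=n$, any $n-1$ of the vectors $v_{jl}$ are annihilated by a nonzero linear form. This gives $\nl\le n(n+1)-(n-1)$, which is \eqref{gen}. For orthogonal parameters \eqref{bh} shows that $h_lv_{jl}=h_jv_{lj}$. Each condition then removes two shifts, and $\nl\le n(n+1)-2(n-1)$, which is \eqref{genorth}.

Equality holds in \eqref{gen} if the vectors $v_{jl}$ of any $n$ distinct ordered pairs are linearly independent. It holds in \eqref{genorth} if the same is true for any $n$ distinct pairs with $j<l$. We prove the two generic statements together.

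Let $\Gamma$ be $GL(n+1,\C)$ in the first case and $SO(n+1)$ in the second. Let $D$ be a set of $n$ off-diagonal positions, all above the diagonal in the second case. Let $\pi$ send a matrix to the vector of its $n$ entries in the positions $D$. For $M\in\Gamma$ put $M^*=(M^{-1})^T$, and define matrices $\Pi_{ii'}$ and vectors $\theta_i$ by
\[
(\Pi_{ii'})_{jl}=M_{ij}M^*_{i'l},\qquad\theta_i=\pi(\Pi_{ii})\qquad(0\le i,i'\le n).
\]
The $\Pi_{ii'}$ form a basis of the space of all matrices. The array with rows $\theta_0,\dots,\theta_n$ has as its columns the vectors $(M_{ij}M^*_{il})_i$, $(j,l)\in D$. If $a$ is obtained from $M$ by rescaling rows and columns, these columns are nonzero multiples of the $v_{jl}$. We claim that
\begin{equation}\label{full}
d=\max_{M\in\Gamma}\ \operatorname{rank}(\theta_0,\dots,\theta_n)\quad\text{equals }n.
\end{equation}

Suppose that $d\le n-1$. For $i\ne i'$ let $\Omega_{ii'}$ be the set of $M\in\Gamma$ for which the vectors $\theta_t$ with $t\ne i,i'$ already have rank $d$. At a point where the maximum is attained, a basis chosen from the $n+1$ vectors $\theta_t$ leaves out at least two of them. So some $\Omega_{ii'}$ is nonempty. Permuting the rows of $M$ permutes the $\theta_t$, and changing the sign of a row does not affect them. Hence every $\Omega_{ii'}$ is nonempty. Each of these sets is defined by the nonvanishing of some minor, and the minors are analytic functions on the connected manifold $\Gamma$. So all the $\Omega_{ii'}$ are open and dense, and they have a common point $M$.

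Let $U$ be the span of the $\theta_t$ at this point, so that $\dim U=d$. Fix $i\ne i'$ and consider an element of $\Gamma$ for which only the rows $i$ and $i'$ of $M$ and $M^*$ have changed. The vectors $\theta_t$ with $t\ne i,i'$ stay the same and span $U$. By the maximality of $d$, the new $\theta_i$ must lie in $U$.

In the first case, add row $i'$ of $M$ to row $i$. The only change in $M^*$ is that row $i$ is subtracted from row $i'$, and $\Pi_{ii}$ becomes $\Pi_{ii}+\Pi_{i'i}$. Thus $\pi(\Pi_{i'i})\in U$ for all $i,i'$, and $U=\C^n$.

In the second case $M^*=M$, and we rotate rows $i$ and $i'$ through $45^\circ$. Then $\Pi_{ii}$ becomes
\[
\tfrac12\big(\Pi_{ii}+\Pi_{i'i'}+\Pi_{ii'}+\Pi_{i'i}\big).
\]
Thus $\pi(\Pi_{ii'}+\Pi_{i'i})\in U$ for all $i,i'$. These matrices span the real symmetric matrices, which $\pi$ maps onto $\R^n$, so $U=\R^n$. In both cases we have contradicted $d<n$, and \eqref{full} is proved.

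There are finitely many sets $D$. So, outside a proper algebraic subset of $\Gamma$, the rank is $n$ for every $D$ and no entry of $M$ or $M^*$ vanishes. For $\Gamma=SO(n+1)$ this gives regularity and equality in \eqref{genorth}, because \eqref{rot} is a rescaling of $R$. For $\Gamma=GL(n+1,\C)$, rescale one such $M$ so that its row $0$ and column $0$ consist of ones. This gives one matrix $(u_{ij})$ at which all the required rational functions are nonzero, and hence regularity and equality in \eqref{gen} outside a proper algebraic set. Nothing here involves $N$.

If $n=2$, any two of the three unordered pairs share an index. So \eqref{star} gives the required independence for all regular orthogonal parameters.

In these orthogonal cases, each set of $n-1$ unordered pairs is annihilated by a linear form on $H$ that is unique up to a factor, and this form vanishes at no other pair. By (A) there are no other shortest relations. Normalize $c_0=0$. By \eqref{bh} the conditions on $c$ are
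\[
\sum_{i=1}^nc_i\eta_i\,a_{ij_t}a_{il_t}=0,\qquad t=1,\dots,n-1.
\]
They are independent, since a vector of $H$ is determined by its last $n$ coordinates, and their solution is \eqref{det}. This proves (B).

\medskip
As an illustration take the parameters of \cite{HR,GR1}. With positive $p_1,\dots,p_4$, $T=p_1+p_2+p_3+p_4$ and $\Delta=p_1p_4-p_2p_3\ne0$, they are
\[
\begin{pmatrix}a_{11}&a_{12}\\a_{21}&a_{22}\end{pmatrix}
=\frac\Delta T\begin{pmatrix}1/p_1&-1/p_2\\-1/p_3&1/p_4\end{pmatrix},
\qquad
\eta_1:\eta_2=\frac{p_1p_2}{p_1+p_2}:\frac{p_3p_4}{p_3+p_4}.
\]
Omitting the pairs $\{1,2\}$, $\{0,1\}$ and $\{0,2\}$ in turn, \eqref{det} gives the eigenvalues
\[
(p_1+p_2)x_1-(p_3+p_4)x_2,\qquad
\frac{p_1+p_2}{p_2}x_1+\frac{p_3+p_4}{p_4}x_2,\qquad
\frac{p_1+p_2}{p_1}x_1+\frac{p_3+p_4}{p_3}x_2.
\]
The first is that of \cite{Gr,GR1}. Every nonconstant function on $\Lambda$ other than these three, up to a factor and an additive constant, leads to a relation with more than five terms.

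\section{Proof of (\ref{rank}) and of the recurrence relation (\ref{nn})}\label{sec6}

Let the parameters be regular. Since $ab^T=I$, the matrix $A$ in \eqref{lin} satisfies
\begin{equation}\label{eig}
\sum_{l=0}^nA_{jl}a_{il}=c_ia_{ij},\qquad0\le i,j\le n,
\end{equation}
and for each $j$ these $n+1$ equations determine row $j$ of $A$. We normalize $c_0=0$. The case $i=0$ then says that every row of $A$ has sum zero.

Suppose that $f$ is nonconstant and has only the shifts $\pm(e_j-e_0)$. By \eqref{local} with $t=0$, some shift has a coordinate equal to $-k$. So $k=1$ and $f=\sum c_ix_i$. For $j\ge1$, row $j$ of $A$ must be $q_j(e_0-e_j)$, where $q_j\ne0$ by \eqref{star}. Now \eqref{eig} becomes
\begin{equation}\label{cq}
q_ju_{ij}=c_i(1-u_{ij}),\qquad1\le i,j\le n.
\end{equation}
If some $c_i$ with $i\ge1$ vanished, rows $i$ and $0$ of $a$ would coincide. So $c_i\ne0$, and then $u_{ij}\ne0$ because $u_{ij}\ne1$. Thus $1-u_{ij}^{-1}=-q_j/c_i$. This proves \eqref{rank}, and it shows that $c$ is determined up to a factor.

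Conversely, assume \eqref{rank}. No entry of that matrix is zero, so we can write $1-u_{ij}^{-1}=-q_j/c_i$ with nonzero $c_i$ and $q_j$. Then \eqref{cq} holds, $c_i+q_j=c_i/u_{ij}\ne0$, and
\[
a_{ij}=\frac{q_j}{c_i+q_j},\qquad0\le i\le n,\quad1\le j\le n.
\]
Since $a$ is invertible, $c_0,\dots,c_n$ are distinct and so are $q_1,\dots,q_n$. For $j\ge1$ the vector $q_j(e_0-e_j)$ solves \eqref{eig}, so it is row $j$ of $A$. Hence \eqref{lin} takes the form \eqref{nn}, with $r_l=A_{0l}$.

For $j=0$ and $i\ge1$, equation \eqref{eig} reads $\sum_{l\ge1}r_l(a_{il}-1)=c_i$. In other words, the function $1+\sum_lr_l/(t+q_l)$ vanishes at $t=c_1,\dots,c_n$. Therefore
\[
1+\sum_{l=1}^n\frac{r_l}{t+q_l}=\prod_{i=1}^n\frac{t-c_i}{t+q_i},
\]
and the residue at $t=-q_l$ gives the stated value of $r_l$, which is nonzero.

It remains to prove orthogonality. Put $\omega_0=1$ and $\omega_l=r_l/q_l$ for $l\ge1$. The matrix $(\omega_jA_{jl})$ is symmetric, so \eqref{eig} gives
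\[
(c_i-c_{i'})\sum_{j=0}^n\omega_ja_{ij}a_{i'j}=0.
\]
Thus $a\diag(\omega)a^T$ is an invertible diagonal matrix, which we write as $\diag(\eta)^{-1}$. It follows that $a^T\diag(\eta)\,a=\diag(\omega)^{-1}$. The off-diagonal entries of this identity are \eqref{orth}, and its $(0,0)$ entry is $\sum\eta_i=1$. This proves (C).

\medskip
For $n=2$, regular orthogonal parameters admit the relation in (B) that omits the pair $\{1,2\}$, so \eqref{orth} and \eqref{rank} are equivalent. For $n\ge3$ we have $n^2-n+2>2n$, so generic orthogonal parameters admit no nearest neighbour relation and violate \eqref{rank}. An explicit example with $n=3$ is
\[
u_{ii}=-\tfrac35,\qquad u_{ij}=3\ \ (i\ne j),\qquad\eta_0=\tfrac49,\qquad\eta_1=\eta_2=\eta_3=\tfrac5{27}.
\]
It satisfies \eqref{orth}, while the matrix in \eqref{rank} has $8/3$ on the diagonal and $2/3$ elsewhere, and so has rank $3$.

\medskip\noindent
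{\bf An additional comment.} None of the words ``generic'', ``$n\ge2$'' and ``regular'' above is a formality. First, special regular parameters can have much shorter relations than generic ones. By \eqref{star} we always have $\nl\ge n+1$ for regular parameters, and this value is attained when $a$ is the character table of $(\mathbb Z/2\mathbb Z)^r$: taking for $c$ a nonconstant column of $a$ makes $A$ a permutation matrix. Second, the equality statement in (A) fails for $n=1$, where for $u_{11}=2$ and $N\ge2$ the eigenvalue $(x_0-x_1)^2$ also has only two shifts. Third, our proofs of (A) and (C) use regularity through \eqref{star}. They do not cover matrices with zero entries, such as those of the Milch and Tratnik polynomials \cite{I1,GVZ}, and we do not know whether \eqref{main} holds for all of these.

\end{document}
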